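\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\def\HP{\mathrm{HP}}
\def\Inn{\mathrm{Inn}}
\def\LR{\mathcal{LR}}

\title{Locally reductive quandles and left $3$-Engel elements with hypercentral centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether every finitely generated $2$-locally reductive quandle is reductive is equivalent to the open problem of whether every left $3$-Engel element $a$ of a group $G$ lies in the Hirsch--Plotkin radical. We prove that $a$ lies in this radical whenever the commutators $[g,a,a]$, $g\in G$, generate a hypercentral subgroup. The case of an abelian subgroup is the theorem of Hadjievangelou and Traustason. In particular, it suffices that the centralizer of $a$ be nilpotent, linear or Noetherian. For quandles we deduce that a finitely generated $2$-locally reductive quandle $Q$ is reductive if and only if each set $Q\rhd a$ generates a reductive subquandle.
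\end{abstract}
\maketitle

\section{Introduction}

Quandles were introduced by Joyce \cite{Joy} and Matveev \cite{Mat} as invariants of knots. Their axioms are satisfied by conjugation in a group, and finiteness conditions on groups have natural counterparts for quandles. Bonatto, Crans, Nasybullov and Whitney \cite{BCNW} compared several such conditions. The strongest is reductivity, which corresponds to nilpotence. The weakest is local reductivity, which corresponds to an Engel condition on a normal subset. They proved that the two agree for finite quandles. They also used Burnside groups of large exponent to construct infinite connected $n$-locally reductive quandles for large $n$.

The first case in which it is not known whether finitely generated $n$-locally reductive quandles are reductive is $n=2$. This case is a well-known problem of group theory. An element $a\in G$ is \emph{left $3$-Engel} if $[g,a,a,a]=1$ for all $g\in G$, and the problem asks whether such an element must lie in the Hirsch--Plotkin radical $\HP(G)$. It contains the Burnside problem for involutory quandles of exponent $4$, a question going back to Niebrzydowski and Przytycki \cite{NP}.

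After the work of Abdollahi \cite{Abd}, Traustason \cite{Tra} reformulated the problem in terms of sandwich groups and showed that those with three generators are nilpotent of class at most $5$. The answer is positive for elements of odd order by Jabara and Traustason \cite{JT}, and in groups of exponent $60$ by Tracey and Traustason \cite{TT}. The strongest general result we know of is due to Hadjievangelou and Traustason \cite{HT}. They proved that a left $3$-Engel element $a$ lies in $\HP(G)$ if any three of its conjugates generate a group of class at most $3$. This is a group version of the Kostrikin--Zel'manov theorem on sandwich algebras \cite{KZ}. By Lemma~\ref{abelian} below, their hypothesis says exactly that the subgroup
\[
E(a)=\langle\,[g,a,a] : g\in G\,\rangle\le C_G(a)
\]
is abelian. We show that any nilpotency class can be allowed, even a transfinite one.

\begin{theorem}\label{intro}
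Let $a$ be a left $3$-Engel element of a group $G$. If $E(a)$ is hypercentral, then the normal closure of $a$ in $G$ is locally nilpotent.
\end{theorem}

No assumption is made on the order of $a$, and no finiteness, solvability or residual property of $G$ is needed. The hypothesis concerns only a subgroup of the centralizer of $a$. So the conclusion holds, for example, if $C_G(a)$ is nilpotent, linear or Noetherian (Corollary~\ref{centralizers}). For Engel elements with Artinian centralizer, a result of this kind was obtained by Sozutov \cite{Soz}.

We do not solve the left $3$-Engel problem in full. The case in which $E(a)$ is not hypercentral remains open, and it does occur (Example~\ref{wreath}).

The proof ends with an application of the theorem of \cite{HT}, as do the recent arguments of Ren and Yue \cite{RY} on groups of bounded exponent. The difficulty is to produce elements to which that theorem applies. Ren and Yue do this inside locally finite groups. We cannot, because sandwich groups with four generators are not known to be nilpotent. Instead we isolate certain pairs of involutions, called \emph{tight}, and prove by exact commutator calculations that their commutators satisfy the hypothesis of \cite{HT}. A descent along the upper central series of $E(a)$ then supplies a noncommuting tight pair.

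The paper is organized as follows. Section~\ref{prelim} recalls the results we use and reduces the problem to involutions. Section~\ref{involutions} contains three lemmas on involutions and the key result on tight pairs. Theorem~\ref{intro} is proved in Section~\ref{descent}. Section~\ref{quandles} gives the consequences for quandles and ends with an example and a question.

\section{Preliminaries}\label{prelim}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed. The radical $\HP(G)$ is the largest locally nilpotent normal subgroup of $G$. A group $N$ is \emph{hypercentral} if its transfinite upper central series $Z_\alpha(N)$ reaches $N$. This property passes to subgroups and quotients.

\subsection{Sandwich sets}
By a \emph{sandwich set} in $G$ we mean a subset $X$, closed under conjugation by $G$, any two elements of which generate a group of class at most $2$. For a normal subset $X$, this is equivalent to
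\begin{equation}\label{sandwich}
[a,a^x]=1\qquad\text{for all } a,x\in X.
\end{equation}
A sandwich set is \emph{strong} if any three of its elements generate a group of class at most $3$. For $a\in X$ put
\[
N_a=\langle\, a^x : x\in X\,\rangle .
\]
Then $a\in Z(N_a)$, and $(N_a)^g=N_{a^g}$ for all $g\in G$. Also $a^{x^{-1}}=a^2(a^x)^{-1}$ lies in $N_a$, and $[a,x]\in N_a\cap N_x$.

Let $a,g\in G$ and $b=a^g$. Then $[g,a,a]=[b^{-1},a]^a$. This element commutes with $a$ if and only if $a$ commutes with $a^{b^{-1}}$, that is, if and only if $a$ commutes with $a^b$. Hence $a$ is left $3$-Engel if and only if its conjugacy class is a sandwich set. In that case $[g,a,a]=[a,a^g]$, so for this sandwich set
\begin{equation}\label{NE}
N_a=\langle a\rangle E(a).
\end{equation}
In particular, every element of a sandwich set is left $3$-Engel.

\begin{lemma}\label{abelian}
A sandwich set $X$ is strong if and only if $N_a$ is abelian for every $a\in X$.
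\end{lemma}

\begin{proof}
We have $[a^x,a^y]=[[a,x],[a,y]]$, which is trivial if $X$ is strong.

Conversely, suppose that all $N_a$ are abelian. Let $x,y,z\in X$ and $u=[x,y]$. Since $u\in N_x$ commutes with $x^{z^{-1}}$, the element $u^z$ commutes with $x$. Similarly it commutes with $y$. So $[u,z]=u^{-1}u^z$ commutes with $x$ and $y$. Next, $u=x^{-1}x^y$, and $z^{x^{-1}}$ commutes with $z^{(x^y)^{-1}}$. Conjugating by $x^y$ shows that $z^u$ commutes with $z$, and hence so does $[u,z]=(z^u)^{-1}z$.

Thus every left-normed commutator of weight $3$ in $x,y,z$ is central in $\langle x,y,z\rangle$, and this group has class at most $3$.
\end{proof}

We use three known theorems. The first two are stated in the form we need.

\begin{theorem}[{\cite[Theorem 1.1]{HT}}]\label{HT}
A strong sandwich set in $G$ generates a locally nilpotent subgroup. Hence it is contained in $\HP(G)$.
\end{theorem}

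The \emph{free sandwich group of rank $3$} is the largest $3$-generator group in which the conjugates of the three generators form a sandwich set.

\begin{theorem}[{\cite{Tra}; see also \cite[Section 1.2]{HT}}]\label{Tra}
The free sandwich group of rank $3$ is nilpotent. Each of its finite quotients of odd order has class at most $3$.
\end{theorem}

\begin{theorem}[{Plotkin; see \cite[Theorem 7.34]{Rob}}]\label{Plotkin}
If $G$ has an ascending normal series with locally nilpotent factors, then every left Engel element of $G$ lies in $\HP(G)$.
\end{theorem}

\subsection{Reduction to involutions}
For elements of finite order, a reduction to involutions is known \cite{Abd,TT}. The following version also covers elements of infinite order.

\begin{lemma}\label{squares}
Let $X$ be a sandwich set in a group $G$ with $\HP(G)=1$. Then $x^2=1$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $R$ be the free sandwich group of rank $3$. It is a finitely generated nilpotent group. Write its finite torsion subgroup as $T\times T'$, where $T$ is a $2$-group and $T'$ has odd order. By Gruenberg's theorem \cite{Gru}, $R/T$ is residually finite of odd order and $R/T'$ is residually a finite $2$-group.

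The first fact and Theorem~\ref{Tra} give $\gamma_4(R)\le T$. The second gives a normal subgroup $M$ of $R$, of index $m$ a power of $2$, with $M\cap T=1$. So $M$ has class at most $3$, and it contains the $m$-th powers of the generators of $R$. It follows that $\{x^m:x\in X\}$ is a strong sandwich set. By Theorem~\ref{HT}, it consists of the identity.

Let $k$ be least such that $x^{2^k}=1$ for all $x\in X$. Suppose that $k\ge2$ and put $n=2^{k-1}$. For $x,y\in X$ we have $[x^n,y^n]=[x^{n^2},y]=1$. So the elements $x^n$ generate a nontrivial abelian normal subgroup, a contradiction.
\end{proof}

\section{Sandwich sets of involutions}\label{involutions}

Throughout this section, $D$ is a sandwich set in $G$ with $d^2=1$ for all $d\in D$. Then \eqref{sandwich} says that $(ab)^4=1$ for all $a,b\in D$. We have
\[
[a,b]=[b,a]=(ab)^2=a\,a^b=b^a\,b.
\]
This element has order at most $2$ and commutes with $a$ and $b$. Every element $(ab)^ia$ is conjugate to $a$ or to $b$, and so belongs to $D$.

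\subsection{Three lemmas}
Lemmas~\ref{commuting} and~\ref{three} are statements about three generators and could be extracted from the presentation in \cite{Tra}. We give direct proofs.

\begin{lemma}\label{commuting}
Let $y,y',c\in D$, and suppose that $y$ and $y'$ commute. Then
\[
[c^y,c^{y'}]=[y,y'^{\,c}]\,[y^c,y'],
\]
and this element commutes with $y$ and $y'$.
\end{lemma}

\begin{proof}
The subgroups $\langle y,y'^{\,c}\rangle$ and $\langle y^c,y'\rangle$ commute elementwise, by \eqref{sandwich} and the hypothesis. Since $c$ commutes with $c^y$ and $c^{y'}$,
\[
[c^y,c^{y'}]=[c\,c^y,\;c\,c^{y'}]=[y^cy,\;y'^{\,c}y']=[y,y'^{\,c}]\,[y^c,y'].
\]
Both factors are central in the product of the two subgroups.
\end{proof}

\begin{lemma}\label{doubling}
Let $A\le G$ satisfy $[A,A^d]=1$ for all $d\in D$. Let $p,p'\in D$, and put
\[
r=pp',\qquad H=\langle A^{r^i}:i\in\mathbb Z\rangle,\qquad \Gamma=\langle H,p,p'\rangle.
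\]
Then:
\begin{enumerate}
\item[(i)] $[H,H^p]=1$;
\item[(ii)] an element of $H$ that commutes with $p$ and $p'$ lies in $Z(\Gamma)$;
\item[(iii)] $(kr)^4\in Z(\Gamma)$ for all $k\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $d=r^jpr^{-i}$ lies in $D$. So $A^{r^i}$ commutes with $A^{dr^i}=A^{r^jp}$.

(ii) Such an element lies in $H^p$, and therefore centralizes $H$.

(iii) For any $g\in G$ we have $(gr)^4=g\,g^{r^{-1}}g^{r^{-2}}g^{r^{-3}}$, because $r^4=1$. The commuting subgroups $H$ and $H^p$ are both normalized by $r$. Since $p^k$ and $p'$ lie in $D$,
\[
1=(p^kp')^4=(k^{-1}k^p\,r)^4=(k^{-1}r)^4\,(k^pr)^4 .
\]
Here $t=(k^{-1}r)^4$ lies in $H$ and $(k^pr)^4$ lies in $H^p$. So $t\in H\cap H^p$, and $t$ centralizes $H$. It also commutes with $k^{-1}r$, and hence with $r$. Therefore $(rk^{-1})^4=t^{r^{-1}}=t$, and
\[
(k^pr)^4=\big((kr^{-1})^4\big)^p=(t^{-1})^p.
\]
Thus $t=t^p$, and so $t\in Z(\Gamma)$. Now replace $k$ by $k^{-1}$.
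\end{proof}

\begin{lemma}\label{three}
Let $a,b,c\in D$. If $[a^b,a^{b^c}]=1$ and $[b^a,b^{a^c}]=1$, then $c$ commutes with $c^{[a,b]}$.
\end{lemma}

\begin{proof}
Put $r=ab$, $c_i=c^{r^i}$ and $H=\langle c_0,c_1,c_2,c_3\rangle$. Lemma~\ref{doubling} applies with $A=\langle c\rangle$ and $(p,p')=(a,b)$. We must show that $c_0$ commutes with $c_2$.

Let $w=b^cb=c^bc$, an element of order at most $2$. The first hypothesis says that $a$ commutes with $a^w$, that is, $(aw)^4=1$. Since $c^{ba}=c_{-1}$ and $c^b=c_{-1}^{\,a}$,
\[
(aw)^2=c^{ba}c^ac^bc=(c_{-1}c_0)\,(c_0c_{-1})^a .
\]
The two factors lie in $H$ and $H^a$, so they commute. Hence $1=(aw)^4=\varphi\varphi^a$, where $\varphi=[c_{-1},c_0]$. Thus $\varphi^a=\varphi$.

Interchanging $a$ and $b$, the second hypothesis shows that $b$ commutes with $[c_0,c_1]=\varphi^r=\varphi^b$. So $\varphi$ commutes with both $a$ and $b$. Therefore $\varphi$ is central in $H$, and $[c_i,c_{i+1}]=\varphi$ for all $i$.

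By Lemma~\ref{doubling}(iii), $(cr)^4=c_0c_3c_2c_1$ commutes with $c_0$. Hence
\[
c_3c_2c_1=(c_3c_2c_1)^{c_0}=c_3\varphi\cdot c_2^{c_0}\cdot c_1\varphi=c_3\,c_2^{c_0}\,c_1 ,
\]
and so $c_2^{c_0}=c_2$.
\end{proof}

\subsection{Tight pairs}
We call a pair $(a,b)$ of elements of $D$ \emph{tight} if $[a,b]\in Z(N_a)\cap Z(N_b)$. For $x\in G$ put
\[
Y(x)=\{y\in G: [y,x^d]=1\text{ for all }d\in D\}.
\]
For $d\in D$, an element $y$ commutes with $x^d$ if and only if $y^d$ commutes with $x$. This has two consequences. First, $(a,b)$ is tight if and only if $a,b\in Y([a,b])$. Second, $Y(x)^d\le C_G(x)$ for all $d\in D$. Note also that $C_G(x)$ normalizes the subgroup $Y(x)$, because it permutes the elements $x^d$.

The next proposition is the heart of the proof. It compares two unrelated tight pairs.

\begin{proposition}\label{twopairs}
Let $(a,b)$ and $(p,p')$ be tight pairs, and put $x=[a,b]$ and $s=[p,p']$. Then:
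\begin{enumerate}
\item[(i)] $s^x$ commutes with $p$ and $p'$;
\item[(ii)] the elements $x$, $x^p$, $x^{p'}$ commute pairwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=pp'$, so that $s=r^2$. Put $a_1=a$ and $a_2=a^b$. These are commuting elements of $D$ with $a_1a_2=x$. Let
\[
A=\langle a_1,a_2\rangle=\langle a,x\rangle,\qquad Y=Y(x).
\]
We have $a,b\in Y$, and hence $x\in Y$. Together with \eqref{sandwich}, this gives $[A,A^d]=1$ for all $d\in D$. Let $H$ and $\Gamma$ be as in Lemma~\ref{doubling}. We write $\equiv$ for congruence modulo $Z(\Gamma)$.

\smallskip
\emph{Step 1: proof of \textup{(i)}.}
Since $(p,p')$ is tight and $a_i\in D$, the element $[a_i,s]=s^{a_i}s$ commutes with $p$ and $p'$. It equals $a_ia_i^{r^2}$, so it lies in $H$. By Lemma~\ref{doubling}(ii), it lies in $Z(\Gamma)$. Consequently
\begin{equation}\label{scentral}
k^s\equiv k\qquad\text{for all }k\in A.
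\end{equation}
In particular $[s,x]\in Z(\Gamma)$, so $s^x=s[s,x]$ commutes with $p$ and $p'$.

\smallskip
\emph{Step 2: the element $m=[x,a^r]$ satisfies $m^r\equiv m$.}
Let $k\in A$. By Lemma~\ref{doubling}(iii) and \eqref{scentral},
\[
1\equiv (kr)^4=k\,k^{r^{-1}}k^{r^{-2}}k^{r^{-3}}\equiv (kk^r)^2=[k,k^r].
\]
Taking $k=a_1$ and $k=a_2$, we see that the subgroups $\langle a_1,a_2^r\rangle$ and $\langle a_2,a_1^r\rangle$ commute elementwise modulo $Z(\Gamma)$. Taking $k=x$ now gives
\[
1\equiv[a_1a_2,\;a_2^ra_1^r]\equiv[a_1,a_2^r]\,[a_2,a_1^r].
\]
Since $m=[a_1a_2,a_1^r]\equiv[a_2,a_1^r]$, we obtain
\[
m^r\equiv[a_2^r,a_1^s]\equiv[a_1,a_2^r]^{-1}\equiv[a_2,a_1^r]\equiv m .
\]
Thus $\kappa=m^{-1}m^r$ lies in $Z(\Gamma)$. In particular, $\kappa^p=\kappa$.

\smallskip
\emph{Step 3: $\kappa$ commutes with $a^r$ and $b^r$.}
This needs an argument, because $b$ need not belong to $\Gamma$. Let $L=\langle Y^{r^i}:i\in\mathbb Z\rangle$. For any $i$ and $j$, the element $d=r^jpr^{-i}$ lies in $D$, and so
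\[
Y^{r^jp}=(Y^d)^{r^i}\le C_G(x^{r^i}).
\]
Hence $L^p$ centralizes every $x^{r^i}$, and therefore normalizes every $Y^{r^i}$. So $L^p$ normalizes $L$. Conjugating by $p$, we see that $L$ normalizes $L^p$. The element $r$ also normalizes $L^p$.

It follows that $C=C_G(L^p)$ contains $x$ and is normalized by $L$ and by $r$. Since $a^r\in L$, we get $m\in C$, and then $\kappa\in C$. Therefore
\[
\kappa=\kappa^p\in C^p=C_G(L).
\]
As $a^r,b^r\in L$, the claim follows.

\smallskip
\emph{Step 4: proof of \textup{(ii)}.}
We have $m=x\,x^{a^r}$ with $a^r\in D$. Since $a,b,x\in Y$, the element $m$ commutes with $a$, $b$ and $x$, and $m^2=1$. So $m^r=m\kappa$ commutes with $a^r$ and $b^r$. By Step~3, $m$ itself commutes with $a^r$ and $b^r$.

The same argument for the tight pair $(b,a)$ shows that $m'=[x,b^r]$ has order at most $2$ and commutes with $a^r$ and $b^r$. Moreover $m$ commutes with $m'$, because it commutes with $x$ and $b^r$.

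Now $x^{a^r}=xm$ and $x^{b^r}=xm'$. So conjugation by $x^r=(a^rb^r)^2$ sends $x$ to $x(m'm)^2=x$. Thus $x$ commutes with $x^{pp'}$. Conjugating by $p'$ shows that $x^{p'}$ commutes with $x^p$. Both of these elements commute with $x$, since $x\in Y$.
\end{proof}

\begin{theorem}\label{tight}
The set $\Sigma$ of commutators of tight pairs is a strong sandwich set. In particular, $\Sigma\subseteq\HP(G)$.
\end{theorem}

\begin{proof}
The set $\Sigma$ is closed under conjugation. Fix $s=[p,p']$ with $(p,p')$ tight, and let $W$ be the normal closure of $\langle p,p'\rangle$ in $C_G(s)$. The set $S=\{s^x:x\in\Sigma\}$ is invariant under conjugation by $C_G(s)$. By Proposition~\ref{twopairs}(i), it is centralized by $p$ and $p'$. Hence $W$ centralizes $S$.

We claim that $S\subseteq W$. Let $x\in\Sigma$, and put
\[
u=p^xp=x\,x^p,\qquad u'=p'^{\,x}p'=x\,x^{p'}.
\]
By Proposition~\ref{twopairs}(i), the elements $p^x$ and $p'^{\,x}$ commute with $s$. So $u,u'\in C_G(s)$. By Proposition~\ref{twopairs}(ii), $[u,u']=1$. Computing in $C_G(s)$, we obtain
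\[
s^x=[up,\,u'p']\in[u,u']\,W=W,
\]
as claimed.

So the elements of $S$ commute pairwise, and $s=s^s$ is one of them. By \eqref{sandwich} and Lemma~\ref{abelian}, $\Sigma$ is a strong sandwich set. The last assertion follows from Theorem~\ref{HT}.
\end{proof}

\section{Descent and the main theorem}\label{descent}

\subsection{Existence of tight pairs}

\begin{proposition}\label{existence}
Let $D$ be a sandwich set of elements of order at most $2$ such that $N_a$ is hypercentral for every $a\in D$. If $D$ contains two noncommuting elements, then it contains a noncommuting tight pair.
\end{proposition}

\begin{proof}
For $a\in D$ and $u\in N_a$, let $h_a(u)$ be the least ordinal $\alpha$ with $u\in Z_\alpha(N_a)$. If $u\ne1$, this ordinal is a successor. So for $1\ne u\in N_a$, $n\in N_a$ and $g\in G$ we have
\begin{equation}\label{height}
h_a([u,n])<h_a(u),\qquad h_{a^g}(u^g)=h_a(u).
\end{equation}
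Define the \emph{height} of a pair $(a,b)$ of elements of $D$ to be the larger of $h_a([a,b])$ and $h_b([a,b])$.

Choose a noncommuting pair $(a,b)$ of least height $\alpha$. Then every pair of height less than $\alpha$ commutes. We show that $(a,b)$ is tight. Put $u=[a,b]$ and $a'=a^b=au$. By symmetry, it suffices to prove that $[u,a^c]=1$ for every $c\in D$.

First consider $e=[a^b,a^{b^c}]$. Since $a$ is central in $N_a$, we have $e=[u,a^{b^c}]$, and so $h_a(e)<\alpha$. The elements $b$ and $b^c$ commute, so by Lemma~\ref{commuting} both of them centralize $e$. Hence \eqref{height} gives
\[
h_{a^b}(e)=h_{a^{b^c}}(e)=h_a(e)<\alpha .
\]
So the pair $(a^b,a^{b^c})$ has height less than $\alpha$, and $e=1$. In the same way, $[b^a,b^{a^c}]=1$.

By Lemma~\ref{three}, $c$ commutes with $c^u$. Conjugating by $a$, we find that $c^a$ commutes with $c^{a'}$. Lemma~\ref{commuting}, applied to the commuting elements $a$ and $a'$, now gives
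\[
z:=[a,a'^{\,c}]=[a',a^c].
\]
Conjugation by $c$ interchanges these two expressions, so $z^c=z$.

We bound the height of the pair $(a,a'^{\,c})$, whose commutator is $z$. Since $a'=au$ and $a$ commutes with $a^c$, we have $z=[u,a^c]$. So $h_a(z)<\alpha$. Since $a=a'u$ and $a'$ commutes with $a'^{\,c}$, we also have $z=[u,a'^{\,c}]$. As $u^b=u$, we have $h_{a'}(u)=h_a(u)\le\alpha$, and so $h_{a'}(z)<\alpha$. Conjugating by $c$ gives $h_{a'^{\,c}}(z)<\alpha$.

Thus $(a,a'^{\,c})$ has height less than $\alpha$. Therefore $[u,a^c]=z=1$, as required.
\end{proof}

\subsection{Local nilpotence}

\begin{theorem}\label{main}
Let $X$ be a sandwich set in a group $G$. If $N_a$ is hypercentral for every $a\in X$, then $\langle X\rangle$ is locally nilpotent.
\end{theorem}

\begin{proof}
We may assume that $G=\langle X\rangle$. Take Hirsch--Plotkin radicals of successive quotients, continuing transfinitely. This gives an ascending normal series with locally nilpotent factors whose last term $R$ satisfies $\HP(G/R)=1$.

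The image $D$ of $X$ in $G/R$ is a sandwich set. Its subgroups $N_a$ are images of those of $X$, so they are hypercentral. By Lemma~\ref{squares}, the elements of $D$ have order at most $2$. By Theorem~\ref{tight}, every tight pair in $D$ commutes. By Proposition~\ref{existence}, all elements of $D$ commute. So $G/R$ is abelian, and hence trivial.

Thus $G=R$. The elements of $X$ are left $3$-Engel, so Theorem~\ref{Plotkin} gives $X\subseteq\HP(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
Let $X$ be the conjugacy class of $a$. By \eqref{NE}, $N_a$ is generated by $E(a)$ and the central element $a$, so it is hypercentral. All the subgroups $N_x$, $x\in X$, are conjugate to $N_a$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{centralizers}
A left $3$-Engel element $a$ of a group $G$ lies in $\HP(G)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $C_G(a)$ is hypercentral, for instance nilpotent;
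\item[(ii)] $C_G(a)$ satisfies the minimal condition on centralizers, for instance it is linear over a field;
\item[(iii)] $C_G(a)$ satisfies the maximal condition on subgroups;
\item[(iv)] for every sequence $g_1,g_2,\ldots$ in $G$ there is an $n$ with
\[
\big[\,[g_1,a,a],\,[g_2,a,a],\ldots,[g_n,a,a]\,\big]=1 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is immediate. In cases (ii) and (iii), $N_a$ is a subgroup of $C_G(a)$ generated by left $3$-Engel elements. In a group with the minimal condition on centralizers, the bounded left Engel elements form a nilpotent subgroup \cite{Wag}. In a group with the maximal condition on subgroups, the left Engel elements form a nilpotent subgroup \cite{Bae}. So $N_a$ is nilpotent in both cases.

For (iv), let $Z$ be the hypercenter of $E(a)$, and suppose that $Z\neq E(a)$. Some generator $[g_1,a,a]$ lies outside $Z$. Since $E(a)/Z$ has trivial center, we can choose $g_2,g_3,\ldots$ in turn so that none of the displayed commutators lies in $Z$. This contradicts the hypothesis.
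\end{proof}

\section{Locally reductive quandles}\label{quandles}

\subsection{A criterion for reductivity}
We follow the notation of \cite{BCNW}. For a quandle $(Q,\rhd)$, the maps $L_a:x\mapsto a\rhd x$ generate the group $\Inn(Q)$, and $L_{x\rhd a}=L_xL_aL_x^{-1}$. The quandle $Q$ is $n$-reductive if and only if $\Inn(Q)$ is nilpotent of class at most $n-1$ \cite[Proposition 3.2]{BCNW}. It is reductive if this holds for some $n$. It is \emph{$2$-locally reductive}, written $Q\in\LR_2$, if
\[
(x\rhd a)\rhd a=a\qquad\text{for all }x,a\in Q.
\]
For $a\in Q$, let $Q_a$ be the subquandle generated by $Q\rhd a=\{x\rhd a:x\in Q\}$.

If $Q\in\LR_2$, then $L_{x\rhd a}$ fixes $a$ and therefore commutes with $L_a$. So $\{L_a:a\in Q\}$ is a sandwich set in $\Inn(Q)$. Conversely, every sandwich set is a $2$-locally reductive quandle under conjugation. This is why the problem for $\LR_2$ and the left $3$-Engel problem are equivalent.

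\begin{theorem}\label{quandle}
Let $Q\in\LR_2$, and suppose that $Q_a$ is reductive for every $a\in Q$. Then $\Inn(Q)$ is locally nilpotent, and every finitely generated subquandle of $Q$ is reductive.

In particular, a finitely generated quandle $Q\in\LR_2$ is reductive if and only if all the subquandles $Q_a$ are reductive.
\end{theorem}

\begin{proof}
For a subquandle $P$, put $G_P=\langle L_y:y\in P\rangle\le\Inn(Q)$. Restriction to $P$ maps $G_P$ onto $\Inn(P)$. An element of the kernel fixes each $y\in P$, so it commutes with each $L_y$. The kernel is therefore central, and $P$ is reductive if and only if $G_P$ is nilpotent. Moreover, if a set generates $P$, then the corresponding maps $L_y$ generate $G_P$.

For the sandwich set $\{L_a:a\in Q\}$ we have $N_{L_a}=G_{Q_a}$, which is nilpotent by hypothesis. By Theorem~\ref{main}, $\Inn(Q)$ is locally nilpotent. So $G_P$ is nilpotent for every finitely generated $P$. The converse in the last assertion holds because subquandles of reductive quandles are reductive.
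\end{proof}

A quandle is \emph{involutory} if $L_a^2=1$ for all $a$.

\begin{corollary}
For $c\ge1$, let $\mathcal V_c$ be the class of quandles $Q\in\LR_2$ in which every $Q_a$ is $c$-reductive.
\begin{enumerate}
\item[(i)] There is a function $i(m,c)$ such that every $m$-generated quandle in $\mathcal V_c$ is $i(m,c)$-reductive.
\item[(ii)] Every finitely generated connected quandle in $\mathcal V_c$ has one element.
\item[(iii)] Every finitely generated involutory quandle in $\mathcal V_c$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
The elements of $Q_a$ are the values of terms in elements of the form $x\rhd a$, and $c$-reductivity is an identity. So $\mathcal V_c$ is a variety. Its free quandle on $m$ generators is reductive by Theorem~\ref{quandle}, which proves (i). Part (ii) follows, since a connected reductive quandle has one element \cite[Corollary 3.3]{BCNW}.

In (iii), $\Inn(Q)$ is nilpotent and generated by finitely many involutions, so it is finite. The quandle is the union of the orbits of its generators, and is therefore finite.
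\end{proof}

\subsection{The remaining case}
The next example shows that the nilpotency class of $N_a$ can be arbitrarily large, so Theorem~\ref{main} covers sandwich sets far from the strong ones. It also shows that $N_a$ need not be hypercentral.

\begin{example}\label{wreath}
Let $B$ be a group of exponent $4$, and let $B^2$ be the subgroup generated by its squares. Let $G=(B\times B)\rtimes\langle a\rangle$, where the involution $a$ interchanges the two factors. Let $X$ be the conjugacy class of $a$.

The products $ax$ with $x\in X$ are exactly the pairs $(g,g^{-1})$ with $g\in B$. So $X$ is a sandwich set, $[a,x]=(g^2,g^2)$, and
\[
N_a\cong\langle a\rangle\times B^2 .
\]
Groups of exponent $4$ are locally finite \cite{San}, but their derived lengths are unbounded \cite{Raz}. Hence finite groups $B$ give subgroups $N_a$ of arbitrarily large class.

Now let $B$ be the free group of exponent $4$ on $x_1,x_2,\ldots$. If $B^2$ were hypercentral, then $[x_1^2,\ldots,x_n^2]=1$ for some $n$. This would be a law of $B$, so $B^2$ would be nilpotent and $B$ solvable, contrary to \cite{Raz}. So $N_a$ is not hypercentral, although $G$ is a locally finite $2$-group.
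\end{example}

In this example $N_a$ is still locally nilpotent. This suggests dividing what remains of the left $3$-Engel problem into two parts.

\begin{question}
Let $a$ be a left $3$-Engel element of a group $G$. Is $E(a)$ always locally nilpotent? If $E(a)$ is locally nilpotent, must $a$ lie in $\HP(G)$?
\end{question}

\end{document}
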